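\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\Gi}{G^{inv}}
\newcommand{\Fi}{F^{inv}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Lower Deviations for Directed Polymers]{A Short Proof of the Lower Large Deviation Estimates for Directed Polymers in an IID Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ben-Ari determined, up to multiplicative constants, the rate of the lower large deviations of the free energy of a directed polymer in terms of the negative tail of the field. We give a short proof of his result. We bound the logarithm of the partition function from below by its average along a family of rays, and apply the exponential Markov inequality once. The argument covers all regimes together and does not need the monotonicity hypothesis of the original proof.
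\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Fix $d\ge1$. The environment is a family of IID random variables $V(t,x)$, $(t,x)\in\Z_+\times\Z^d$, and $Q$ stands for both probability and expectation. Our standing assumptions are those of Ben-Ari \cite{BA}:
\begin{enumerate}
\item[(A1)] $Q(V(0,0))=0$, and $Q(e^{sV(0,0)})<\infty$ for all $s$ in a neighborhood of $0$.
\item[(A2)] For some $\bar x>0$ and some increasing homeomorphism $G$ of $[0,\infty)$,
$$Q(-V(0,0)>x)=e^{-xG(x)},\qquad x\ge\bar x.$$
\end{enumerate}
Write $|\cdot|$ for the $l^1$-norm, and $E_x$ for expectation with respect to a simple random walk $\gamma$ on $\Z^d$ started at $x$. The partition function and the free energy are
$$Z(T)=E_0\exp\Big(\sum_{t=0}^{T-1}V(t,\gamma(t))\Big),\qquad \lambda=\lim_{T\to\infty}\frac1T\ln Z(T).$$
The limit exists almost surely and is a constant in $[0,\infty)$; see \cite{CSY} or the remark that ends the appendix. Given $\epsilon>0$, our subject is the rate
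$$R_\epsilon(T)=-\ln Q\big(Z(T)\le e^{(\lambda-\epsilon)T}\big).$$
As in \cite{BA}, $q\sim r$ means that $q/r$ is eventually bounded away from $0$ and $\infty$.

For $Z(T)$ to be small, every path has to do badly, so the rate may be much larger than $T$. Kesten \cite{Kes} found this effect in first-passage percolation; see also Chow and Zhang \cite{CZ}. For unbounded fields the rate is sensitive to the sites near the origin, which no path can avoid. Cranston, Gauthier and Mountford \cite{CGM} characterized the rate $T^{1+d}$ in directed last-passage percolation, and treated the Gaussian case for $d=1$. Ben-Ari \cite{BA} then studied the polymer for all $G$ such that $f(x)=G(x)/x^d$ is monotone. His results are expressed through
$$F(z)=z^{1/d}\int_{\Gi(1)}^{\Gi(z)}G^{-1/d}(x)\,dx,\qquad z\ge1,$$
where the superscript $inv$ denotes the inverse function. Note that $F$ is an increasing homeomorphism from $[1,\infty)$ onto $[0,\infty)$. We prove his estimates in the following form, with no condition on $f$.

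\begin{theorem}\label{th:main}
For every $\epsilon>0$, $R_\epsilon(T)\sim T\Fi(T)$.
\end{theorem}

The two main theorems of \cite{BA} follow by calculus. Our references to that paper are to its arXiv version.

\begin{corollary}\label{cor:BA}
Let $\epsilon>0$ and put $\varphi(y)=F(G(y))/y$.
\begin{enumerate}
\item If $F(\eta(T))\sim T$, then $R_\epsilon(T)\sim T\eta(T)$.
\item If $\limsup_{y\to\infty}\varphi(y)<\infty$, then $R_\epsilon(T)\sim TG(T)$.
\item If $\lim_{y\to\infty}\varphi(y)=\infty$, then $\lim_{T\to\infty}\frac{R_\epsilon(T)}{TG(\delta T)}=0$ for every $\delta>0$.
\item If $\limsup_{y\to\infty}\varphi(y)=\infty$, then $\liminf_{T\to\infty}\frac{R_\epsilon(T)}{TG(\delta T)}=0$ for every $\delta>0$.
\end{enumerate}
\end{corollary}

For non-decreasing $f$, part (i) is \cite[Theorem 3]{BA}. For non-increasing $f$, part (ii) is the first half of \cite[Theorem 2]{BA}. The second half of that theorem asserts that, for some constant $C$,
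\begin{equation}\label{eq:BA}
\limsup_{T\to\infty}\frac{R_\epsilon(T)}{TG(\delta T)}\le C\quad\text{for all }\delta>0.
\end{equation}
It is stated under the hypothesis $\limsup\varphi=\infty$, but its proof uses $\lim\varphi=\infty$. In the latter case (iii) gives \eqref{eq:BA} with $C=0$. Under the former hypothesis alone (iv) holds, but \eqref{eq:BA} can fail. We give a counterexample at the end of Section \ref{sec:end}.

\begin{example}
By Theorem \ref{th:main}, $R_\epsilon(T)\sim T^{1+d}$ exactly when $\int^\infty G^{-1/d}(x)\,dx<\infty$. If $G(x)\sim x^\alpha$, then the rate is of order $T^{1+\alpha}$ for $0<\alpha<d$, of order $T^{1+d}/\ln^dT$ for $\alpha=d$, and of order $T^{1+d}$ for $\alpha>d$.
\end{example}

It remains to describe the method. The difficult half of the theorem is the lower bound on the rate, which is proved in \cite{CGM,BA} in three stages. First, the FKG inequality, a steering procedure and a count of good blocks show that a tube of fixed width almost achieves the free energy, except with exponentially small probability. Second, a specially constructed family of paths connects the origin to most of the tubes at a small cost. Third, the two estimates are joined at an intermediate time, which has to be tuned to $G$. Tubes and connecting paths also underlie the later work of Cosco and Nakajima \cite{CN}, who obtain exact constants in first-passage percolation with Weibull tails, and the superexponential bound in \cite[Appendix A]{MN}.

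Our proof has a single stage. We cut time into blocks of bounded length and pin the polymer, at the ends of the blocks, to a discretized ray. Averaging over the direction of the ray bounds $\ln Z(T)$ from below by a linear combination of block free energies. The coefficients are deterministic, and in the $k$-th time interval they sum to $1$ and are at most $k^{-d}$. In the exponential Markov inequality, a block with a small coefficient costs nothing because its mean is favorable, and a block with a large coefficient is controlled by the tail of $V$. The only information on $\lambda$ that this needs is the mean of one block. We use no tube estimate, no FKG inequality and no exponential bound for the upper deviations.

Several ingredients are borrowed. From \cite{BA} we take the idea of applying the Markov inequality to an average over evenly spread paths (used there near the origin only), the series $I$ below, the estimate for $Q(e^{-sV})$, and the event that gives the upper bound on the rate. A ray with a random direction is a classical way to build a flow on $\Z^d$ \cite[Chapter 2]{LP}, and random paths are used in \cite{CN} to estimate capacities. The treatment of local dependence by coloring and H\"older's inequality is as in \cite{Jan}. What we add is to average block free energies, rather than values of the field, and to do so over the whole time interval.

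\section{Proofs}

Fix $\epsilon>0$. Constants may depend on $\epsilon$, $d$, $G$, $\bar x$ and the law of the field. For $0\le m\le n$ and $x,y\in\Z^d$, set
$$Z_{m,n}(x,y)=E_x\Big[\exp\Big(\sum_{t=m}^{n-1}V(t,\gamma(t-m))\Big)\ch_{\{\gamma(n-m)=y\}}\Big]$$
and $Z_{m,n}(x)=\sum_yZ_{m,n}(x,y)$. Let $a=\max(\bar x,2\epsilon)$, and define
$$g(s)=\Gi(s)\,\ch_{\{s\ge G(a)\}},\qquad I(z)=\sum_{k\ge1}g\Big(\frac z{k^d}\Big).$$
The function $g$ is non-decreasing, and its non-zero values are at least $a$. Both bounds on the rate will be stated in terms of $I$, so we first compare $I$ with $F$.

\begin{lemma}\label{lem:IF}
$I(z)\sim F(z)$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Let $z\ge G(a)$. For $x>0$, the inequality $g(z/k^d)\ge x$ is equivalent to $k^d\le z/G(x\vee a)$. Counting these $k$ and integrating over $x$ gives
$$I(z)=\int_0^{\Gi(z)}\Big\lfloor\Big(\frac z{G(x\vee a)}\Big)^{1/d}\Big\rfloor dx\sim z^{1/d}\int_0^{\Gi(z)}G^{-1/d}(x\vee a)\,dx,$$
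because $u/2\le\lfloor u\rfloor\le u$ for $u\ge1$. For large $z$, the last integral and the one defining $F$ are positive, increasing, and differ by a constant. So they are comparable.
\end{proof}

We also need two standard consequences of the concentration of the free energy (compare \cite{CSY,LW,RS}). A full proof is in the appendix.

\begin{lemma}\label{lem:mean}
As $n\to\infty$,
\begin{enumerate}
\item $\max_yQ(\ln Z_{0,n}(0,y))\ge\lambda n-o(n)$;
\item $Q\big(Z_{m,n}(x)\le e^{(\lambda+\epsilon)n}\text{ whenever }|x|\le m\le n\big)\to1$.
\end{enumerate}
\end{lemma}

\subsection{Lower Bound}

\begin{prop}\label{pr:lower}
There is $c>0$ such that, for all large $T$ and all $z>0$ with $I(z)\le cT$, we have $R_\epsilon(T)\ge czT$.
\end{prop}

We first choose the blocks. Let $v$ attain the maximum in Lemma \ref{lem:mean}(i) for $n=\ell-d$, and put $w_\ell=v-(1,\dots,1)$. Each of the points $w_\ell+2\sigma$, $\sigma\in\{0,1\}^d$, can be reached from $v$ in exactly $d$ steps. Since the field is centered, prescribing these steps gives
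$$Q(\ln Z_{0,\ell}(0,w_\ell+2\sigma))\ge Q(\ln Z_{0,\ell-d}(0,v))-d\ln(2d)\ge\lambda\ell-o(\ell).$$
We can therefore fix an integer $L>d$ such that each of the finitely many \emph{deficits}
\begin{equation}\label{eq:D}
D=(\lambda-\epsilon/2)\ell-\ln Z_{0,\ell}(0,w_\ell+2\sigma),\qquad L\le\ell<2L,\quad\sigma\in\{0,1\}^d,
\end{equation}
has a strictly negative mean.

\begin{lemma}\label{lem:mgf}
There is $C_1>0$ such that every deficit in \eqref{eq:D} satisfies
$$\ln Q(e^{sD})\le C_1s\,g(C_1s)\quad\text{for all }s>0.$$
\end{lemma}

\begin{proof}
Let $\rho=\max(a,\Gi(2s))$. For $x\ge\rho$, (A2) gives $Q(-V(0,0)>x)\le e^{-2sx}$, so
$$Q(e^{-sV(0,0)})\le e^{s\rho}+\int_\rho^\infty se^{sx}e^{-2sx}dx\le2e^{s\rho}.$$
Keeping a single path $\gamma$ in the partition function, we get $D\le\ell(\lambda+\ln(2d))-\sum_{t<\ell}V(t,\gamma(t))$. Hence
\begin{equation}\label{eq:crude}
\ln Q(e^{sD})\le2L\big(s(\lambda+\ln(2d)+\rho)+\ln2\big).
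\end{equation}
In particular $Q(e^{sD})$ is finite, and its right derivative at $s=0$ is $Q(D)<0$. So there is $s_0>0$ such that $\ln Q(e^{sD})\le0$ for all $s\le s_0$ and all the deficits. This proves the claim for $s\le s_0$.

For $s>s_0$, the right side of \eqref{eq:crude} is at most $C_1s\rho$ for a large constant $C_1$, since $\rho\ge a>0$. If also $C_1\ge\max(2,G(a)/s_0)$, then $g(C_1s)=\Gi(C_1s)\ge\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
Let $T\ge L$, and choose integers $0=t_0<\dots<t_n=T$ with $\ell_k=t_k-t_{k-1}\in[L,2L)$. The ray with direction $u\in[0,1)^d$ is the sequence
$$x_k(u)=w_{\ell_1}+\dots+w_{\ell_k}+2\lfloor ku\rfloor,\qquad0\le k\le n,$$
where the integer part is taken in each coordinate. For a triple $b=(k,x,y)$, let $p_b$ be the Lebesgue measure of $\{u:x_{k-1}(u)=x,\ x_k(u)=y\}$. If $p_b>0$, we call $b$ a block of level $k$. In that case $y-x=w_{\ell_k}+2\sigma$ for some $\sigma\in\{0,1\}^d$, so
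$$D_b=(\lambda-\epsilon/2)\ell_k-\ln Z_{t_{k-1},t_k}(x,y)$$
is distributed as one of the deficits \eqref{eq:D}. The value of $x_k(u)$ confines $u$ to a cube of side $1/k$. Thus
\begin{equation}\label{eq:p}
p_b\le k^{-d}\ \text{ for $b$ of level $k$},\qquad\sum_{b\text{ of level }k}p_b=1.
\end{equation}
By the Markov property, $Z(T)\ge\prod_{k=1}^nZ_{t_{k-1},t_k}(x_{k-1}(u),x_k(u))$ for every $u$. Take logarithms and integrate over $u$:
\begin{equation}\label{eq:key}
\ln Z(T)\ge(\lambda-\epsilon/2)T-S,\qquad\text{where }S=\sum_bp_bD_b.
\end{equation}

The variable $D_b$ depends only on the $V(t,x')$ with $t_{k-1}\le t<t_k$ and $|x'-x|<2L$. Color $b$ by $\sigma$ and by the class of $x$ modulo $4L\Z^d$. There are $K=(8L)^d$ colors. Distinct blocks of one color depend on disjoint parts of the field, so their deficits are independent. Let $\theta=z/(C_1K)$. H\"older's inequality over the colors, followed by Lemma \ref{lem:mgf} and \eqref{eq:p}, gives
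$$\ln Q(e^{\theta S})\le\frac1K\sum_b\ln Q(e^{K\theta p_bD_b})\le C_1\theta\sum_bp_b\,g(zp_b)\le C_1\theta I(z).$$
By \eqref{eq:key}, $Z(T)\le e^{(\lambda-\epsilon)T}$ forces $S\ge\epsilon T/2$. The Markov inequality now yields
$$R_\epsilon(T)\ge\frac z{C_1K}\Big(\frac{\epsilon T}2-C_1I(z)\Big),$$
and the proposition follows with $c=\epsilon/(4C_1K)$.
\end{proof}

\subsection{Upper Bound}

\begin{prop}\label{pr:upper}
For all large $T$ and all $z>0$ with $I(z)\ge2\epsilon T$, we have $R_\epsilon(T)\le2^dzI(z)+\ln2$.
\end{prop}

\begin{proof}
Let $a_k=g(z/k^d)$, and let $m$ be the largest $k\le T$ with $a_k>0$. Then $a_1+\dots+a_m\ge2\epsilon T$. Indeed, the sum equals $I(z)$ if $m<T$, and otherwise it has $T$ terms, each at least $a\ge2\epsilon$. Consider the independent events
\begin{align*}
A&=\{-V(k-1,x)>a_k\text{ whenever }|x|<k\le m\},\\
B&=\{Z_{m,T}(x)\le e^{(\lambda+\epsilon)T}\text{ whenever }|x|\le m\}.
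\end{align*}
On $A\cap B$,
$$Z(T)=\sum_xZ_{0,m}(0,x)Z_{m,T}(x)\le e^{-2\epsilon T}e^{(\lambda+\epsilon)T}=e^{(\lambda-\epsilon)T}.$$
For each $k\le m$, the event $A$ imposes at most $(2k)^d$ conditions. As $a_k\ge\bar x$, each has probability $e^{-a_kG(a_k)}=e^{-a_kz/k^d}$. Hence $Q(A)\ge e^{-2^dzI(z)}$. By Lemma \ref{lem:mean}(ii), $Q(B)\ge1/2$ for large $T$, whatever the value of $m$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor:BA}}\label{sec:end}

Since $F(z)/z^{1/d}$ is increasing, $F(\kappa^dz)\ge\kappa F(z)$ for $\kappa\ge1$. Consequently,
\begin{equation}\label{eq:scale}
\Fi(y)\le\Fi(\kappa y)\le\kappa^d\Fi(y),\qquad\kappa\ge1,\ y\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
For a fixed $\kappa>0$, let $z=\Fi(\kappa T)$. By \eqref{eq:scale}, $z\sim\Fi(T)$. By Lemma \ref{lem:IF}, there is $C_2$, not depending on $\kappa$, such that $\kappa T/C_2\le I(z)\le C_2\kappa T$ for large $T$. The lower bound follows from Proposition \ref{pr:lower} with $\kappa=c/C_2$, and the upper bound from Proposition \ref{pr:upper} with $\kappa=2\epsilon C_2$.
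\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BA}]
If $F(\eta(T))\sim T$, then $\eta(T)\sim\Fi(T)$ by \eqref{eq:scale}. This gives (i). Next,
$$F(G(y))=\int_{\Gi(1)}^y\Big(\frac{G(y)}{G(x)}\Big)^{1/d}dx\ge y-\Gi(1).$$
So under the hypothesis of (ii) we have $F(G(T))\sim T$, and (i) applies.

For the last two parts, fix $\kappa\in(0,1)$. For large $y$,
$$F(\kappa G(y))=\kappa^{1/d}F(G(y))-\int_{\Gi(\kappa G(y))}^y\Big(\frac{\kappa G(y)}{G(x)}\Big)^{1/d}dx\ge\big(\kappa^{1/d}\varphi(y)-1\big)y.$$
Along any sequence of integers $T\to\infty$ with $\varphi(\delta T)\to\infty$, it follows that eventually $\Fi(T)\le\kappa G(\delta T)$. As $\kappa$ is arbitrary, Theorem \ref{th:main} gives $R_\epsilon(T)=o(TG(\delta T))$ along that sequence. In (iii), take all the integers. In (iv), take $T_j=\lceil y_j/\delta\rceil$, where $y_j\to\infty$ and $\varphi(y_j)\to\infty$. Then $\varphi(\delta T_j)\ge\varphi(y_j)y_j/(\delta T_j)\to\infty$.
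\end{proof}

\begin{example}
We show that \eqref{eq:BA} can fail when $f$ is non-increasing and $\limsup\varphi=\infty$. Let $y_j=2^{2^j}$, so that $y_{j+1}=y_j^2$. Let $h$ be the continuous function which equals $x$ on $[0,y_1]$ and which, on $[y_j,y_{j+1}]$, is proportional to $\sqrt x$ for odd $j$ and to $x$ for even $j$. Put $G=h^d$. To realize this tail, take $W\ge0$ with $Q(W>x)=e^{-xG(x)}$. Let $V(0,0)=-W$ on $\{W>1\}$, and elsewhere give $V(0,0)$ the positive constant value that centers it. Then (A1) and (A2) hold.

The ratio $h(x)/x$ is non-increasing. Hence so is $f$, and
$$\varphi(y)=\frac{h(y)}y\int_1^y\frac{dx}{h(x)}\le\ln y.$$
For even $j$, the interval $[y_j,y_{j+1}]$ alone gives $\varphi(y_{j+1})\ge\ln y_j$, so $\limsup\varphi=\infty$. For odd $j$ and $T=y_{j+1}$, splitting the integral at $y_j$ gives
$$\varphi(T)\le y_j^{-1/2}\varphi(y_j)+2\le3.$$
By \eqref{eq:scale}, $G(T)\le\Fi(3T)\le3^d\Fi(T)$. Moreover, for fixed $\delta\in(0,1)$ and large odd $j$, $G(\delta T)=\delta^{d/2}G(T)$. By Theorem \ref{th:main}, the left side of \eqref{eq:BA} is at least $c'\delta^{-d/2}$, with $c'>0$ independent of $\delta$. This is unbounded as $\delta\to0$.
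\end{example}

\section*{Appendix}

We use the decomposition of $\ln Z$ into martingale differences, as in \cite{CSY,LW}. Burkholder's inequality \cite{Bur}, combined with Minkowski's, states that for $p\ge2$ any martingale differences $\xi_t\in L^p$ satisfy
$$\Big\|\sum_t\xi_t\Big\|_p\le C_p\Big(\sum_t\|\xi_t\|_p^2\Big)^{1/2},$$
where $C_p$ depends only on $p$.

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Let $n\ge1$ and $p=8d+4$. Let $Y$ range over the variables $\ln Z_{0,n}(0,y)$, with $y$ reachable in $n$ steps, and $\ln Z_{m,n}(x)$, with $|x|\le m\le n$. There are at most $(2n+1)^{d+1}$ of them. Each lies in $L^p$ and depends only on the $V(t,x')$ with $t<n$ and $|x'|\le n$.

Let $Y^{(t)}$ be obtained from $Y$ by replacing the layer $V(t,\cdot)$ with an independent copy $V'(t,\cdot)$. A path meets this layer at most once, so
$$\|Y-Y^{(t)}\|_p\le\Big\|\max_{|x'|\le n}|V(t,x')-V'(t,x')|\Big\|_p\le2(2n+1)^{d/p}\|V(0,0)\|_p.$$
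Let $\mathcal F_t$ be generated by the layers of $V$ up to time $t$, with $\mathcal F_{-1}$ trivial. The martingale differences
$$Q(Y\mid\mathcal F_t)-Q(Y\mid\mathcal F_{t-1})=Q(Y-Y^{(t)}\mid\mathcal F_t),\qquad0\le t<n,$$
obey the same bound. Therefore $\|Y-Q(Y)\|_p\le Cn^{1/2+d/p}$. Summing $p$-th powers over $Y$, we obtain
\begin{equation}\label{eq:conc}
\big\|\max_Y|Y-Q(Y)|\big\|_p\le C'n^{1/2+(2d+1)/p}=C'n^{3/4}.
\end{equation}
One of the variables $Y$ is $\ln Z(n)$, so $Q(\ln Z(n))=\lambda n+o(n)$.

Since $Z(n)\le(2n+1)^d\max_yZ_{0,n}(0,y)$, \eqref{eq:conc} gives
$$Q(\ln Z(n))\le d\ln(2n+1)+C'n^{3/4}+\max_yQ(\ln Z_{0,n}(0,y)),$$
which proves (i). Since $\lambda\ge0$, we have $Q(\ln Z_{m,n}(x))=Q(\ln Z(n-m))\le\lambda n+o(n)$, uniformly in $m\le n$ and $x$. So (ii) follows from \eqref{eq:conc} and the Markov inequality.
\end{proof}

\begin{remark}
The proof of \eqref{eq:conc} does not use the existence of $\lambda$, and yields it in the usual way. By Jensen's inequality, $Q(\ln Z(n))$ is non-negative, superadditive, and at most $ns^{-1}\ln\big(2d\,Q(e^{sV(0,0)})\big)$ for small $s>0$. Hence $Q(\ln Z(n))/n$ has a limit in $[0,\infty)$. As $p/4>1$, \eqref{eq:conc} and the Borel--Cantelli lemma show that $n^{-1}\ln Z(n)$ converges to this limit almost surely.
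\end{remark}

\end{document}
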